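\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\AGL}{AGL}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\sol}{\mathcal S}
\newcommand{\ps}{\mathrm{P}_{\mathrm{sol}}}

\begin{document}

\title{Covering a finite group by solubilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The solubilizer number $\alpha(G)$ of a finite insoluble group $G$ is the least size of a set $X$, disjoint from the soluble radical $R(G)$, such that every element of $G$ generates a soluble subgroup with some element of $X$. Akbari, Foguel and Schmidt conjectured that $\alpha(G)=3$ only if $\alt(5)$ is a composition factor of $G$. We prove this conjecture and classify the groups with $\alpha(G)=3$. We also show that $\alpha(G)\geq 5$ unless $G/R(G)$ has a subnormal subgroup isomorphic to $\alt(5)$. The proof rests on the following fact: every finite non-abelian simple group other than $\alt(5)$ and $\PSL(2,7)$ has a conjugacy class such that each non-trivial automorphism generates an insoluble group with more than three quarters of its elements.
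\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, with soluble radical $R(G)$. The solubilizer of $x\in G$ is the set
$$\sol_G(x)=\{y\in G\mid \langle x,y\rangle \text{ is soluble}\}.$$
Guralnick, Kunyavski\u{\i}, Plotkin and Shalev \cite{gkps} proved that $\sol_G(x)=G$ if and only if $x\in R(G)$. An insoluble group is therefore a union of proper solubilizers. Following Akbari, Foguel and Schmidt \cite{afs}, we write $\alpha(G)$ for the least $k$ such that
$$G=\sol_G(x_1)\cup\dots\cup \sol_G(x_k)\quad\text{with } x_1,\dots,x_k\in G\setminus R(G).$$
For example $\alpha(\alt(5))=3$. Recall that, by a theorem of Scorza \cite{sc}, a group is a union of three proper subgroups exactly when it maps onto $C_2\times C_2$. The next conjecture predicts that $\alt(5)$ has a similar role for solubilizers.

\begin{con}\cite[Conjecture 5.4]{afs}\label{conj}
If $\alpha(G)=3$, then $G$ has a composition factor isomorphic to $\alt(5)$.
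\end{con}

It is pointed out in \cite{afs} that $\alt(5)$ need not be a quotient of such a group, and that the converse fails, since $\alpha(\sym(5))=5$. We prove Conjecture \ref{conj} by finding a necessary and sufficient condition. Its conclusion turns out to hold for coverings by four solubilizers as well.

\begin{thm}\label{main}
Let $G$ be a finite insoluble group and let $\bar G=G/R(G)$.
\begin{enumerate}
\item We have $\alpha(G)\geq 3$, with equality if and only if $\bar G$ has a subnormal subgroup $S\cong\alt(5)$ such that $N_{\bar G}(S)=S\times C_{\bar G}(S)$.
\item If no subnormal subgroup of $\bar G$ is isomorphic to $\alt(5)$, then $\alpha(G)\geq 5$.
\end{enumerate}
\end{thm}

The bound in (2) is attained by $\PSL(2,7)$ (see Lemma \ref{fano}). We do not know whether there is a group with $\alpha(G)=4$.

To state the result on simple groups behind Theorem \ref{main}, we need a definition. A non-abelian simple group $S$ will always be regarded as a subgroup of $\aut(S)$.

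\begin{defn}
Let $S$ be a finite non-abelian simple group, $s\in S$ and $a\in\aut(S)$. We write $\ps(a,s)$ for the proportion of elements $g\in S$ such that $\langle a,s^g\rangle$ is soluble. We call $s$ a witness for $S$ if $\ps(a,s)<1/4$ whenever $1\neq a\in \aut(S)$.
\end{defn}

\begin{thm}\label{simple}
Every finite non-abelian simple group other than $\alt(5)$ and $\PSL(2,7)$ has a witness.
\end{thm}

The closest earlier results concern generation. Building on \cite{gk}, Breuer, Guralnick and Kantor \cite{bgk} showed that any two non-trivial elements of a finite non-abelian simple group have a common generating partner. They also showed that this remains true for three elements, except in $\alt(5)$, $\alt(6)$, $\Omega^+(8,2)$ and the groups $\Sp(2m,2)$. Because of these exceptions, Conjecture \ref{conj} cannot be obtained from generation alone, even for simple groups.

We follow the method of \cite{gk}, choosing an element with few overgroups and estimating fixed point ratios, but we count only the soluble overgroups. Primitive prime divisors have been used to control soluble subgroups in a similar way in \cite{bln,dghp}. The proof depends on the classification of the finite simple groups. Maximal subgroups and class sizes of individual small groups are taken from \cite{atlas}; no further machine computation is needed.

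\section{Products of simple groups}

In this section we pass from a covering of $G$ to a covering problem in a single simple factor of its socle. The device of projecting an element and one of its conjugates onto the same factor appears in \cite{gkps} and, in a probabilistic form, in \cite[Section 2]{lu}. Here it has to be applied to several elements at once.

\begin{prop}\label{reduction}
Let $G\neq 1$ be a finite group with $R(G)=1$ and write $\soc(G)=S_1\times\dots\times S_n$, with each $S_j$ simple. For each $j$, let $\mathcal C_j$ be a non-empty subset of $S_j\setminus\{1\}$. Suppose that $G=\sol_G(x_1)\cup\dots\cup\sol_G(x_k)$, where all the $x_i$ are non-trivial. Then there are an index $j$, a subset $I\subseteq\{1,\dots,k\}$ and non-trivial automorphisms $a_i$ of $S_j$, for $i\in I$, such that:
\begin{enumerate}
\item for every $y\in \mathcal C_j$ there is $i\in I$ with $\langle a_i,y\rangle$ soluble;
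\item for every $i\in I$, either $x_i$ normalizes $S_j$ and induces $a_i$ on it, or $a_i$ is an element of $S_j$ which is $G$-conjugate to an element of some $\mathcal C_l$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $C_G(\soc(G))=1$, we can attach to each $i$ an index $j(i)$ satisfying one of the following:
\begin{enumerate}
\item[(a)] $x_i$ normalizes $S_{j(i)}$ and does not centralize it;
\item[(b)] $S_{j(i)}=S_{l(i)}^{g_i}$ for some $l(i)<j(i)$ and some $g_i\in\{x_i,x_i^{-1}\}$.
\end{enumerate}
We try to choose $y_1\in\mathcal C_1,\dots,y_n\in \mathcal C_n$ in succession. Suppose that $y_1,\dots,y_{j-1}$ have been chosen and put $I=\{i\mid j(i)=j\}$. For $i\in I$, let $a_i$ be the automorphism of $S_j$ induced by $x_i$ in case (a), and let $a_i=y_{l(i)}^{g_i}$ in case (b). These automorphisms are non-trivial and satisfy (2). If they satisfy (1), we are done. Otherwise we pick $y_j\in\mathcal C_j$ such that $\langle a_i,y_j\rangle$ is insoluble for all $i\in I$.

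Suppose that all $n$ choices can be made, and set $y=y_1\cdots y_n$. In case (a), the group $\langle x_i,y\rangle$ normalizes $S_{j(i)}$ and induces $\langle a_i,y_{j(i)}\rangle$ on it. In case (b), the subgroup $\langle y^{g_i},y\rangle$ of $\langle x_i,y\rangle\cap\soc(G)$ projects onto $\langle a_i,y_{j(i)}\rangle$. So $y$ lies in none of the sets $\sol_G(x_i)$, a contradiction.
\end{proof}

\section{Elements with few soluble overgroups}

Here we give a criterion for an element to be a witness. Until the end of Section \ref{sporadic}, $S$ is a non-abelian simple group different from $\alt(5)$ and $\PSL(2,7)$. We put $A=\aut(S)$ and denote by $m(S)$ the least index of a proper subgroup of $S$. Observe that
$$\ps(a,s)=\frac{|a^S\cap \sol_A(s)|}{|a^S|}.$$
Replacing $a$ by a power cannot decrease $\ps(a,s)$, so only automorphisms of prime order have to be considered.

\begin{defn}
Let $s\in S$ and let $R\leq\langle s\rangle$ have prime order $r\geq 5$. The pair $(s,R)$ is rigid if the Sylow $r$-subgroups of $S$ are cyclic and every soluble subgroup of $S$ containing $s$ normalizes $R$.
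\end{defn}

\begin{lemma}\label{fitting}
Let $R\leq \langle s\rangle\leq S$, with $|R|=r\geq 5$ a prime, and assume that the Sylow $r$-subgroups of $S$ are cyclic. If a soluble subgroup $X$ of $S$ contains $s$ and does not normalize $R$, then $[O_t(X),R]\neq 1$ for some prime $t\neq r$. In particular $(s,R)$ is rigid if, for all primes $t\neq r$, $R$ centralizes every $t$-subgroup of $S$ normalized by $s$.
\end{lemma}

\begin{proof}
The $r$-group $O_r(X)R$ is cyclic. If $R$ centralizes $O_t(X)$ for all $t\neq r$, then $R\leq C_X(F(X))\leq F(X)$. Thus $R$ is the only subgroup of order $r$ of $O_r(X)$, and it is normal in $X$.
\end{proof}

\begin{lemma}\label{ratio}
Let $(s,R)$ be rigid and let $a\in A$ have prime order. If $\ps(a,s)\geq 1/4$, then $a^S\cap\sol_A(s)\subseteq C_A(R)$, and $a$ is not an element of $S$ of order $r$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of subgroups of order $r$ of $S$, and let $n=|\Omega|$. As the Sylow $r$-subgroups are cyclic, $S$ is transitive on $\Omega$ and $R$ fixes no point other than $R$. Hence $n=kr+1$ with $k\geq 1$. If $X\leq A$ is soluble and contains $s$, then $R$ is normal in $X\cap S$, so it is the only member of $\Omega$ in $X$. It follows that $\sol_A(s)\subseteq N_A(R)$ and
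$$\ps(a,s)\leq \frac{|a^S\cap N_A(R)|}{|a^S|}=\frac fn,$$
where $f$ is the number of fixed points of $a$ on $\Omega$. If $a$ is an element of $S$ of order $r$, then $f=1$ and $f/n\leq 1/6$.

Suppose now that a conjugate of $a$, which we may take to be $a$ itself, lies in $N_A(R)\setminus C_A(R)$. The $r$ conjugates $a^u$, $u\in R$, are distinct elements of the coset $aR$. Any two of them generate a group containing $R$, so $R$ is their only common fixed point. Therefore $r(f-1)\leq n-1$, that is,
$$\frac fn\leq \frac1r+\frac{r-1}{rn}.$$
The right-hand side is less than $1/4$ unless $r=7$ and $k=1$, or $r=5$ and $k\leq 3$.

The group $C_S(R)$ embeds in $R\wr\sym(k)$ and meets the base group in $R$, so $|S|\leq n\,r(r-1)\,k!$. For $r=7$ this gives $|S|\leq 336$, whence $S\cong\PSL(2,7)$. For $r=5$ it gives $|S|\leq 1920$, so $S$ is $\alt(5)$, $\alt(6)$ or $\PSL(2,11)$. The last two groups have $n=36$ and $n=66$, while $n\leq 16$. Each possibility is a contradiction.
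\end{proof}

\begin{prop}\label{criterion}
Let $(s,R)$ be rigid. Then $s$ is a witness provided that one of the following holds:
\begin{enumerate}
\item $4|C_S(R)|<m(S)$;
\item $|C_S(R)|\leq m(S)$ and $r$ does not divide $|\out(S)|$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $a$ have prime order and suppose that $\ps(a,s)\geq 1/4$. By Lemma \ref{ratio}, $a^S\cap\sol_A(s)$ lies in $aS\cap C_A(R)$, which is a coset of $C_S(R)$. Since $|a^S|\geq m(S)$, this contradicts (1). If (2) holds, then $|a|\neq r$, again by Lemma \ref{ratio}. So a coset of the central subgroup $R$ of $C_A(R)$ contains at most one element of order $|a|$, and $\ps(a,s)\leq |C_S(R)|/(r\,m(S))\leq 1/5$.
\end{proof}

\section{Alternating groups}

We now prove Theorem \ref{simple} for $\alt(n)$ with $n\geq 7$, where $A=\sym(n)$. The group $\alt(6)\cong \PSL(2,9)$ is left to the next section.

\begin{lemma}\label{jordan}
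Let $r\geq 5$ be a prime with $n/2<r\leq n$, let $s$ be an $r$-cycle with support $\Delta$, and let $X\leq \sym(n)$ be a soluble subgroup containing $s$. Then either $X$ normalizes $\langle s\rangle$, or $r$ is a Mersenne prime and $\Delta$ lies in an orbit of size $r+1$ on which $X$ is primitive.
\end{lemma}

\begin{proof}
Let $d$ be the size of the $X$-orbit containing $\Delta$. Since $r>d/2$, the action on this orbit is primitive. By Jordan's theorem \cite[Theorem 13.2]{wi} it is $(d-r+1)$-transitive. A soluble $3$-transitive group has degree at most $4$, so $d\leq r+1$. If $d=r+1$, then $d$ is an even prime power and $r$ is a Mersenne prime. If $d=r$, then $X$ induces a subgroup of $\AGL(1,r)$ on $\Delta$, and so it normalizes $\langle s\rangle$.
\end{proof}

\begin{prop}\label{alternating}
If $n\geq 7$, then $\alt(n)$ has a witness.
\end{prop}

\begin{proof}
First let $n\neq 10$. There is a prime $r\geq 5$ in $(n/2,n]$ which is not a Mersenne prime. Indeed $r=5$ works for $n\leq 9$, while for $n\geq 11$ the interval contains at least two primes \cite{ra} and at most one Mersenne prime. Let $s$ be an $r$-cycle. The pair $(s,\langle s\rangle)$ is rigid by Lemma \ref{jordan}.

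Suppose that $a$ has prime order and $\ps(a,s)\geq 1/4$. By Lemma \ref{ratio}, $|a|\neq r$, and $\langle a,s^g\rangle$ is soluble only if $a$ commutes with $s^g$. This forces $a$ to fix the support of $s^g$ pointwise. As $a$ moves at least two points, we get the contradiction
$$\ps(a,s)\leq \frac{(n-r)(n-r-1)}{n(n-1)}<\frac14.$$

Now let $n=10$ and let $s$ be a $7$-cycle with support $\Delta$. A soluble primitive group of degree $8$ lies in a conjugate of $\mathrm{A\Gamma L}(1,8)$, and a $7$-cycle of $\sym(8)$ lies in two such conjugates. By Lemma \ref{jordan}, $\sol_A(s)$ is thus covered by $\AGL(1,7)\times\sym(3)$ and six copies of $\mathrm{A\Gamma L}(1,8)\times\sym(2)$.

A non-trivial element of these subgroups moving fewer than six points fixes $\Delta$ pointwise. This accounts for $3$ of the $45$ transpositions and $2$ of the $240$ cycles of length $3$. Altogether the seven subgroups contain at most $31+6\cdot 15=121$ involutions and at most $63+6\cdot168=1071$ elements of odd order. A class of elements of prime order moving at least six points has size at least $945$, and at least $8400$ if the order is odd. Hence $s$ is a witness.
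\end{proof}

\section{Groups of Lie type}

Throughout this section $S$ is a group of Lie type over the field with $q=p^f$ elements. We begin with a bound of Hall--Higman type. We then treat the classical and the exceptional groups, and finish with five small groups which need a direct count.

Three standard results will be used.
\begin{enumerate}
\item[(BT)] If $Q\neq 1$ is a $p$-subgroup of $S$, then $N_A(Q)$ normalizes a proper parabolic subgroup of $S$ (Borel--Tits; see \cite[Section 3.1]{gls}).
\item[(HH)] Let a $t'$-group $B$ act on a $t$-group $T$. Suppose that $x\in B$ centralizes every proper $B$-invariant subgroup of $T$, but not $T$. Then $B$ is irreducible on $T/\Phi(T)$, and either $T$ is elementary abelian or $T'=Z(T)=\Phi(T)$ is elementary abelian \cite[Theorem 5.3.7]{go}.
\item[(T)] Let $B\times Z$ act on a $t$-group $T$, where $B$ is a $t'$-group and $Z$ is a $t$-group. If $B$ centralizes $C_T(Z)$, then it centralizes $T$ \cite[Theorem 5.3.4]{go}.
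\end{enumerate}
The values of $m(S)$ are listed in \cite[Table 4]{gmps}.

\begin{lemma}\label{linear}
Let $V$ be an $n$-dimensional space over $\overline{\mathbb F}_p$ and let $T\leq\GL(V)$ be a finite $t$-group, with $t\neq p$. Let $H\leq \GL(V)$ be a cyclic group of odd order $h$, coprime to $t$, which normalizes $T$. Assume that $H\neq 1$ and $C_T(x)=C_T(H)\neq T$ for all $1\neq x\in H$. Then either $n\geq h$, or $t=2$ and $n=h-1$ is a power of $2$. If $t$ is odd and $V$ is self-dual as a $T$-module, then $n\geq 2h-1$.
\end{lemma}

\begin{proof}
Replace $T$ by a minimal $H$-invariant subgroup not centralized by $H$. Then (HH) applies. Every non-trivial element of $H$ acts non-trivially on the irreducible module $T/\Phi(T)$, and hence without fixed points.

If $T$ is abelian, then $H$ permutes the non-trivial weights of $T$ on $V$ semiregularly, so $n\geq h$. If moreover $t$ is odd and $V$ is self-dual, then the inverse of a non-trivial weight is again a weight. It lies in a different $H$-orbit, since $h$ is odd, so $n\geq 2h$.

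If $T$ is not abelian, choose a non-trivial weight $\zeta$ of $Z(T)$. Since $H$ centralizes $Z(T)$, the map $(u,v)\mapsto\zeta([u,v])$ defines a non-zero $H$-invariant alternating form on $T/Z(T)$. By irreducibility the form is non-degenerate. So $|T/Z(T)|=t^{2k}$ for some $k$, and the $\zeta$-weight space has dimension at least $t^k$. The order of an irreducible cyclic subgroup of $\Sp(2k,t)$ divides $t^k+1$ \cite[II.9.23]{hu}. Thus $n\geq t^k\geq h-1$. For $t$ odd, $t^k+1$ is an even multiple of $h$, and $n\geq 2h-1$.
\end{proof}

We will apply Lemma \ref{linear} to subgroups $T$ and $H$ of $S=\hat S/Z(\hat S)$, where $\hat S\leq\GL(V)$ is quasisimple and $|Z(\hat S)|$ is coprime to $h$. For this, $T$ is replaced by the Sylow $t$-subgroup of its preimage and $H$ by the subgroup of order $h$ of its preimage. By coprimality, the hypothesis on centralizers is preserved.

Let $\mathcal E$ be the set consisting of
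$$\PSL(2,8),\quad \PSL(6,2),\quad \PSU(4,2)\cong\PSp(4,3),\quad \Sp(6,2),\quad \Omega^+(8,2).$$

\begin{lemma}\label{rankone}
If $S=\PSL(2,q)$ with $q\geq 9$, then $S$ has a witness.
\end{lemma}

\begin{proof}
If $f=1$, let $r=p$. If $f\geq 2$, let $r$ be a primitive prime divisor of $p^{2f}-1$, which exists by Zsigmondy's theorem and is at least $2f+1$. Let $R=\langle s\rangle$ have order $r$. Dickson's list of the subgroups of $S$ \cite[II.8.27]{hu} shows that $(s,R)$ is rigid. The order of $C_S(R)$ is $p$ in the first case and $(q+1)/(2,q-1)$ in the second, so Proposition \ref{criterion}(2) applies.
\end{proof}

\begin{prop}\label{classical}
If $S$ is a classical group and $S\notin\mathcal E$, then $S$ has a witness.
\end{prop}

\begin{proof}
We may assume that $S$ is not isomorphic to an alternating group or to a group $\PSL(2,q')$. Let $n$ be the dimension of the natural module and define $e$ by the following table. In each row $e\geq 3$ and $n<2e$.
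$$\begin{array}{llll}
S&&e&|C_S(R)|\text{ is at most}\\ \hline
\PSL(n,q)&n\geq 3&n&(q^n-1)/(q-1)\\
\PSU(n,q)&n\geq 3\text{ odd}&2n&(q^n+1)/(q+1)\\
\PSU(n,q)&n\geq 4\text{ even}&2n-2&q^{n-1}+1\\
\PSp(n,q)&n\geq 4&n&q^{n/2}+1\\
\Omega(n,q)&n\geq 7,\ nq\text{ odd}&n-1&q^{(n-1)/2}+1\\
\POm^-(n,q)&n\geq 8&n&q^{n/2}+1\\
\POm^+(n,q)&n\geq 8&n-2&(q^{n/2-1}+1)(q+1)
\end{array}$$
Let $r$ be a primitive prime divisor of $p^{fe}-1$, chosen so that the $r$-part $h$ of $q^e-1$ is as large as possible. As $S\notin \mathcal E$, such a prime exists unless $S=\PSL(3,4)$, where we take $r=h=7$. Then $r\geq 5$, and $r$ divides neither $|\out(S)|$ nor the order of a proper parabolic subgroup.

A Sylow $r$-subgroup $H$ of $S$ is cyclic of order $h$. Its non-trivial elements all act irreducibly on the same subspace of the natural module and trivially on the same complement. They have a common centralizer, a maximal torus. Let $R$ be the subgroup of order $r$ of $H$. The last column of the table gives $|C_S(R)|\leq m(S)$. By Proposition \ref{criterion}(2), it is enough to find $s$ with $(s,R)$ rigid.

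Start with a generator $s$ of $H$ and suppose that $(s,R)$ is not rigid. By Lemma \ref{fitting}, $s$ normalizes a $t$-subgroup $T$ with $t\neq r$ and $[T,R]\neq 1$. By (BT), $t\neq p$. Lemma \ref{linear} gives $h\leq n+1\leq 2e$, which forces $f=1$ and $h=r=e+1$.

By a theorem of Feit \cite{fe}, for $e\geq 3$ there is a primitive prime divisor of $q^e-1$ which exceeds $e+1$ or whose square divides $q^e-1$, unless $q=2$ and $e\in\{4,6,10,12,18\}$, or $(q,e)\in\{(3,4),(3,6),(5,6)\}$. So $(q,e)$ is one of these pairs.

If $q=2$, then $t$ is odd and $n\geq e+1$. Hence $S=\Omega^+(e+2,2)$. Its natural module is self-dual, so $n\geq 2e+1$, which is false. If $e=6$, then $n\geq 7$, because $6$ is not a power of $2$. We are left with
$$\PSL(4,3),\qquad \Omega(7,q)\ \text{ and }\ \POm^+(8,q)\quad\text{for } q\in\{3,5\}.$$

For these groups we change $s$, working in the matrix group $\hat S$. In $\SL(4,3)$ let $s$ be an irreducible element of order $40$. In the orthogonal groups let $s$ be an irreducible element of order $(q^3+1)/2$ of a natural subgroup $\Omega^-(6,q)$. Let $R$ be the subgroup of order $r$ of $\langle s\rangle$. Suppose again that $s$ normalizes a $t$-group $T$ with $t\neq r$ and $[T,R]\neq 1$. By (BT) and Lemma \ref{linear}, $t=2$.

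Let $q=3$. Then $z=s^r$ is a $2$-element, so $[C_T(z),R]\neq 1$ by (T). This commutator acts non-trivially on some eigenspace of $z$. By Lemma \ref{linear}, that eigenspace has dimension at least $4$ if $r=5$, and at least $7$ if $r=7$. But the eigenspaces of $z$ have dimension $2$ in the first case and at most $6$ in the second.

Let $q=5$, so that $|s|=63$. Take $T$ minimal and apply (HH) with $B=\langle s\rangle$. The subgroup $\Phi(T)$ lies in the abelian group $C_{\hat S}(R)$, so $s$ centralizes it. If $T$ were non-abelian, then, as in Lemma \ref{linear}, $s$ would induce an irreducible cyclic subgroup of some $\Sp(2k,2)$ of order divisible by $7$. This is impossible, since $7$ never divides $2^k+1$.

So $T$ is abelian, and $R$ permutes its non-trivial weights semiregularly. As $n\leq 8$, there are seven of them, each of multiplicity one. The element $s^7$ has order $9$ and commutes with $R$. It therefore fixes each of the seven weight spaces and acts as a scalar on their sum. However, its eigenspaces have dimension at most $2$.

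Thus no such $T$ exists, and $(s,R)$ is rigid by Lemma \ref{fitting}.
\end{proof}

\begin{prop}\label{exceptional}
If $S$ is an exceptional group of Lie type, not isomorphic to a classical group or to ${}^2F_4(2)'$, then $S$ has a witness.
\end{prop}

\begin{proof}
The group $S$ has a cyclic subgroup $H=\langle s\rangle$ of the order $h$ given below, and a faithful projective representation of dimension $n$ in characteristic $p$. For $G_2(q)$, we take $\epsilon=-1$ if $q\equiv 1\pmod 3$ and $\epsilon=1$ otherwise.
$$\begin{array}{llr}
S&h&n\\ \hline
{}^2B_2(q)&q+\sqrt{2q}+1&4\\
{}^2G_2(q)&q+\sqrt{3q}+1&7\\
G_2(q)&q^2+\epsilon q+1&7\\
{}^3D_4(q)&q^4-q^2+1&8\\
{}^2F_4(q)&q^2+\sqrt{2q^3}+q+\sqrt{2q}+1&26\\
F_4(q),\ q\geq 3&q^4-q^2+1&26\\
F_4(2)&17&26\\
E_6(q)&(q^6+q^3+1)/(3,q-1)&27\\
{}^2E_6(q)&(q^6-q^3+1)/(3,q+1)&27\\
E_7(q)&(q^7+1)/\big((q+1)(7,q+1)\big)&56\\
E_8(q)&q^8+q^7-q^5-q^4-q^3+q+1&248
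\end{array}$$
We use the following standard properties of these subgroups (see \cite{we} and \cite[Section 4.10]{gls}). Each prime divisor of $h$ is at least $5$ and does not divide the order of a proper parabolic subgroup, and the corresponding Sylow subgroups of $S$ are cyclic. The non-trivial elements of $H$ are regular semisimple and have a common centralizer. This centralizer is $H$, except in $E_7(q)$, where its order divides $q^7+1$. In all cases $4|C_S(H)|<m(S)$.

Let $R\leq H$ have prime order, and suppose that $s$ normalizes a $t$-subgroup $T$ with $[T,R]\neq 1$. By (BT), $t\neq p$. If $t$ divided $h$, then $T$ and the Sylow $t$-subgroup of $H$ would generate a cyclic group, and $T$ would centralize $H$. So Lemma \ref{linear} applies and gives $h\leq n+1$.

This leaves $F_4(2)$, ${}^2E_6(2)$ and $E_7(2)$, with $h=17$, $19$ and $43$ respectively. Here $t$ is odd. Since $R$ acts non-trivially on $T/\Phi(T)$, the order of $S$ is divisible by $t^d$, where $d$ is the order of $t$ modulo $h$. The odd parts of the three group orders are
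$$3^6 5^2 7^2\cdot 13\cdot 17,\qquad 3^9 5^2 7^2\cdot 11\cdot 13\cdot 17\cdot 19,$$
$$3^{11}5^2 7^3\cdot 11\cdot 13\cdot 17\cdot 19\cdot 31\cdot 43\cdot 73\cdot 127,$$
and none of them has such a divisor. The result follows from Lemma \ref{fitting} and Proposition \ref{criterion}(1).
\end{proof}

\begin{lemma}\label{small}
Every group in $\mathcal E$ has a witness.
\end{lemma}

\begin{proof}
\textsc{Case} $S=\PSL(2,8)$. Let $|s|=9$. A proper subgroup of $S$ containing $s$ lies in $N_S(\langle s\rangle)$, a dihedral group of order $18$. So $\sol_A(s)\subseteq N_A(\langle s\rangle)$. This normalizer has order $54$. It contains $9$ of the $63$ involutions, $2$ of the $56$ inner elements of order $3$, and at most $18$ of the $84$ elements of any $S$-class of outer elements of order $3$.

\smallskip

\textsc{Case} $S=\PSL(6,2)$. Let $|s|=63$. By \cite{ka}, a subgroup of $S$ containing $s$ has a normal field extension subgroup $\GL(6/k,2^k)$ for some $k$. If it is soluble, then $k=6$ and it lies in $\mathrm{\Gamma L}(1,64)$, which has only one cyclic subgroup of order $63$. Hence $\sol_A(s)\subseteq N_A(\langle s\rangle)$. This normalizer meets each coset of $S$ in at most $378$ elements, whereas $|a^S|\geq 1953$ for all $1\neq a\in A$.

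\smallskip

\textsc{Case} $S=\PSU(4,2)$. Here $A$ is the Weyl group of type $E_6$. Let $|s|=5$. Apart from $S$, the maximal subgroups of $A$ containing $s$ are two reflection subgroups $2^4{:}\sym(5)$ of type $D_5$ and one reflection subgroup $\sym(6)\times 2$. The maximal subgroups of $S$ containing $s$ are their intersections with $S$. So $\sol_A(s)$ is covered by two groups $2^4{:}\AGL(1,5)$ and one group $\AGL(1,5)\times 2$.

An involution of $A$ is a product of $1$, $2$, $3$ or $4$ orthogonal reflections, and these four classes have sizes $36$, $270$, $540$ and $45$. Each group $2^4{:}\AGL(1,5)$ meets them in $0$, $30$, $0$ and $5$ elements, and $\AGL(1,5)\times 2$ meets them in $1$, $5$, $5$ and $0$ elements. The largest resulting bound is $65/270<1/4$. Moreover $\sol_A(s)$ contains no element of order $3$, and at most $132$ of the $5184$ elements in the class of $s$.

\smallskip

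In the last two cases let $R=\langle s\rangle$ have order $7$, so that $|N_S(R)|=42$. Both $3$ and $5$ have order $6$ modulo $7$, and neither $3^6$ nor $5^6$ divides $|S|$. By Lemma \ref{fitting} and (BT), a soluble subgroup of $A$ containing $s$ normalizes either $R$ or a proper parabolic subgroup containing $R$.

\smallskip

\textsc{Case} $S=\Sp(6,2)$. The only proper non-zero $R$-invariant subspaces are two totally isotropic $3$-spaces $W$ and $W'$. So $\sol_S(s)$ is covered by $N_S(R)$ and two groups $2^6{:}(7{:}3)$ of order $1344$.

The involutions of each group $2^6{:}(7{:}3)$ correspond to the non-zero symmetric $3\times 3$ matrices over $\mathbb F_2$, of which $7$, $28$ and $28$ have rank $1$, $2$ and $3$. The seven involutions $a$ of $N_S(R)$ interchange $W$ and $W'$, so $a-1$ has rank $3$. The classes of involutions of $S$ have size $63$ in rank $1$, sizes $315$ and $945$ in rank $2$, and size $3780$ in rank $3$. This gives the bounds $14/63$, $56/315$ and $63/3780$.

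An element of order $3$ of $\sol_S(s)$ has a $2$-dimensional fixed space, and its class has size $13440$. The class of $s$ is larger still. Since $|\sol_S(s)|\leq 2730<13440/4$, we conclude that $s$ is a witness.

\smallskip

\textsc{Case} $S=\Omega^+(8,2)$. The natural module is $W\oplus W'\oplus Z$, where $W$ and $W'$ are totally singular $3$-spaces and $Z$ is a hyperbolic plane centralized by $R$. The non-zero totally singular $R$-invariant subspaces are $W$, $W'$, the two singular points $Z_1,Z_2$ of $Z$, and the four spaces $W+Z_i$ and $W'+Z_i$. So $R$ lies in twelve proper parabolic subgroups, six with Levi factor $\GL(4,2)$ and six with Levi factor $\GL(3,2)$.

A soluble subgroup of $\GL(4,2)$ of order divisible by $7$ is reducible. Hence $\sol_S(s)$ is covered by $N_S(R)$ and six groups $U{:}(7{:}3)$ of order $10752$, where each $U$ is $A$-conjugate to the unipotent radical of the stabilizer of $W$.

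The elements of this radical are parametrized by the triples $(u,v,w)\in W\times W\times \wedge^2W$, and such an element has square $u\wedge v$. So $U$ has $22\cdot 8-1=175$ involutions. The long root elements among them correspond to the totally singular $2$-spaces in $W^\perp$, of which there are $35+35-7=63$. The class of long root elements has size $1575$, and the other classes of involutions of $S$ have size at least $3780$. The elements of order $3$ in $7{:}3$ have a $4$-dimensional fixed space and lie in a class of size $268800$, and the class of $s$ is larger. Thus, for $a\in S$ of prime order, $\ps(a,s)$ is at most one of
$$\frac{6\cdot 63+7}{1575},\qquad \frac{6\cdot 112+7}{3780},\qquad \frac{6\cdot 10752+42}{268800},$$
each of which is less than $1/4$.

An outer element of order $3$ normalizes none of the twelve parabolic subgroups, so for such $a$ we have $\ps(a,s)\leq 42/14400$.

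Finally let $a$ be an outer involution. As $s^S$ is $A$-invariant, we may assume that $a\in \mathrm O^+(8,2)$. Its class consists either of the $120$ transvections or of $37800$ other elements. Let $b\in a^S\cap\sol_A(s)$. Then $b$ stabilizes $W$, $W'$, $Z_1$ or $Z_2$, or it normalizes $R$.
\begin{itemize}
\item If $b$ stabilizes $W$, it acts trivially on $W$, since $7{:}3$ has odd order. This leaves at most $2^9$ possibilities, $8$ of them transvections. The same holds for $W'$.
\item If $b$ stabilizes $Z_i$, it induces an odd element of $\mathrm O(Z_i^\perp/Z_i)\cong\sym(8)$. Since $\mathrm{A\Gamma L}(1,8)\leq\alt(8)$, Lemma \ref{jordan} shows that this is one of the seven involutions of $\AGL(1,7)$, and these are not transpositions. This leaves at most $7\cdot 2^6$ possibilities, none of them a transvection.
\item If $b$ normalizes $R$, there are at most $42$ possibilities. A transvection cannot interchange $W$ and $W'$, so no new transvection occurs.
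\end{itemize}
Hence $\ps(a,s)$ is at most $16/120$ or $1962/37800$.
\end{proof}

\section{Sporadic groups}\label{sporadic}

The remaining groups are handled by inspecting their maximal subgroups \cite{atlas,dlp,wil}.

\begin{prop}\label{spor}
The sporadic simple groups and ${}^2F_4(2)'$ have witnesses.
\end{prop}

\begin{proof}
For $S\neq \mathrm{Co}_1,\mathrm{Fi}_{22}$, let $R=\langle s\rangle$ have the order $r$ given below.
$$\begin{array}{rl@{\qquad}rl}
r&S&r&S\\ \hline
7&\mathrm J_2&29&\mathrm{Ru},\ \mathrm{Fi}_{24}'\\
11&\mathrm M_{11},\ \mathrm M_{12},\ \mathrm M_{22},\ \mathrm{HS},\ \mathrm{McL}&31&\mathrm{O'N}\\
13&\mathrm{Suz},\ {}^2F_4(2)'&43&\mathrm J_4\\
17&\mathrm{He},\ \mathrm{Fi}_{23}&47&\mathrm B\\
19&\mathrm J_1,\ \mathrm J_3,\ \mathrm{HN},\ \mathrm{Th}&67&\mathrm{Ly}\\
23&\mathrm M_{23},\ \mathrm M_{24},\ \mathrm{Co}_2,\ \mathrm{Co}_3&71&\mathrm M
\end{array}$$
In each case $R$ is a self-centralizing Sylow subgroup which normalizes no non-trivial $t$-subgroup with $t\neq r$.

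In $\mathrm{Co}_1$ let $R=\langle s\rangle$ have order $13$, so that $|C_S(R)|=156$. The maximal subgroups containing $R$ have the form $3.\mathrm{Suz}.2$ or $(\alt(4)\times G_2(4)).2$. In $\mathrm{Fi}_{22}$ let $|s|=22$ and $|R|=11$, so that $|C_S(R)|=22$. A maximal subgroup containing $s$ has the form $2.\PSU(6,2)$. Now an element of order $13$ of $\mathrm{Suz}$ or $G_2(4)$, or of order $11$ of $\PSU(6,2)$, centralizes every subgroup of prime power order that it normalizes. This follows from the table and from the proofs of Propositions \ref{classical} and \ref{exceptional}. So in both groups $R$ centralizes every $t$-subgroup normalized by $s$.

In all cases Lemma \ref{fitting} and Proposition \ref{criterion}(2) apply.
\end{proof}

Propositions \ref{alternating}, \ref{classical}, \ref{exceptional} and \ref{spor}, with Lemmas \ref{rankone} and \ref{small}, prove Theorem \ref{simple}.

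\section{Proof of Theorem \ref{main}}

We still have to examine the two groups excluded from Theorem \ref{simple}.

\begin{lemma}\label{five}
Let $a_1,a_2,a_3$ be involutions of $S=\alt(5)$.
\begin{enumerate}
\item If they are the three involutions of a Sylow $2$-subgroup, then their solubilizers cover $S$.
\item There is $b\in\sym(5)$ such that $\langle a_i,b\rangle=\sym(5)$ for $i=1,2,3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that the $a_i$ fix the point $5$. Two involutions generate a dihedral group. A $3$-cycle fixing $5$ lies with the $a_i$ in $\alt(4)$, and a $3$-cycle moving $5$ is inverted by some $a_i$. Each $a_i$ normalizes two Sylow $5$-subgroups, and no two of them normalize the same one. So all six Sylow $5$-subgroups are covered.

(2) Each $a_i$ stabilizes two of the ten $2$-subsets of $\{1,\dots,5\}$. Choose a $2$-subset stabilized by none of them, and let $b$ be an element of order $6$ having it as an orbit. The stabilizer of this subset is the only maximal subgroup of $\sym(5)$ containing $b$.
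\end{proof}

\begin{lemma}\label{fano}
Let $S=\PSL(2,7)$.
\begin{enumerate}
\item If each of $a_1,\dots,a_4\in\PGL(2,7)$ is an element of order $3$ or an outer involution, then there is $y\in S$ such that all the groups $\langle a_i,y\rangle$ are insoluble.
\item The group $S$ is covered by the solubilizers of five non-trivial elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S\cong\GL(3,2)$ act on the Fano plane.

(1) A cyclic subgroup $\langle y\rangle$ of order $4$ fixes exactly one point and one line. This gives a bijection between these subgroups and the $21$ flags. An element of order $3$ also fixes exactly one point and one line, and it generates a soluble group with $y$ only if the flag of $y$ involves one of them. An outer involution generates a soluble group with $y$ only if it normalizes $\langle y\rangle$, which happens for three flags.

Suppose that exactly $k$ of the $a_i$ have order $3$. If $k\leq 2$, at most $6k+3(4-k)\leq 18$ flags are excluded. If $k=3$, take four lines fixed by none of the three elements; they carry $12$ flags. At most one point lies on three of these lines, so the three fixed points account for at most $7$ of the $12$ flags. The involution excludes at most $3$ more. If $k=4$, take three lines fixed by no $a_i$. They cover at least six points, one of which is fixed by no $a_i$. In each case some flag survives.

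(2) Fix a line $\ell$. Let $x_1,\dots,x_4$ generate the four Sylow $3$-subgroups of its stabilizer, and let $x_5$ be an involution fixing $\ell$ pointwise. Every point is fixed by some $x_i$. An element of order different from $7$ fixes a point, so it lies with some $x_i$ in a subgroup $\sym(4)$. Each of $x_1,\dots,x_4$ normalizes two Sylow $7$-subgroups. No two of them normalize the same one, since they generate $\alt(4)$. So all eight Sylow $7$-subgroups are covered.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The set $\sol_G(x)$ is the full preimage of $\sol_{\bar G}(xR(G))$, so we may assume that $R(G)=1$. The simple subnormal subgroups of $G$ are then the simple factors $S_1,\dots,S_n$ of $\soc(G)$.

Suppose that $G=\sol_G(x_1)\cup\dots\cup\sol_G(x_k)$, with $k\leq 4$ and all $x_i\neq 1$. Passing to powers, we may assume that the $x_i$ have prime order. Let $\mathcal C_j$ be the set of elements of order $5$ if $S_j\cong\alt(5)$, the set of elements of order $7$ if $S_j\cong\PSL(2,7)$, and the conjugacy class of a witness otherwise. Take $j$, $I$ and the $a_i$ from Proposition \ref{reduction}, and put $S=S_j$. Since $|I|\leq 4$, condition (1) of that proposition cannot hold for the class of a witness. So $S\cong\PSL(2,r)$ with $r\in\{5,7\}$, and the $a_i$ have prime order.

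A soluble subgroup of $\aut(S)=\PGL(2,r)$ containing a Sylow $r$-subgroup normalizes it. Hence each of the $r+1$ Sylow $r$-subgroups of $S$ is normalized by some $a_i$. A non-trivial automorphism normalizes at most two of them, and an element of order $r$ normalizes only one.

If $r=7$, it follows that $|I|=4$ and that each $a_i$ normalizes exactly two Sylow subgroups. So $a_i$ has order $3$ or is an outer involution. By Proposition \ref{reduction}(2), $x_i$ normalizes $S$ and induces $a_i$. The element $y$ of Lemma \ref{fano}(1) then lies in no $\sol_G(x_i)$, a contradiction. Therefore $S\cong\alt(5)$, which proves (2).

Assume in addition that $k\leq 3$. Then $|I|=k=3$ and each $a_i$ normalizes two Sylow $5$-subgroups, so it is an involution of $S$. As before, $x_i$ normalizes $S$ and induces $a_i$. If $N_G(S)$ induced $\sym(5)$ on $S$, an element inducing the automorphism $b$ of Lemma \ref{five}(2) would lie in no $\sol_G(x_i)$. Hence $N_G(S)=S\times C_G(S)$. This shows that $\alpha(G)\geq 3$ and that the condition in (1) is necessary for equality.

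Conversely, let $S\cong\alt(5)$ be subnormal in $G$, with $N_G(S)=S\times C_G(S)$. Let $x_1,x_2,x_3$ be the involutions of a Sylow $2$-subgroup of $S$. Given $y\in G$, let $d$ be the least positive integer such that $y^d$ normalizes $S$. Then $y^d$ acts on $S$ as conjugation by some $c\in S$, and by Lemma \ref{five}(1) the group $\langle x_i,c\rangle$ is soluble for some $i$.

Let $K\leq\langle x_i,c\rangle$ be generated by the $\langle y^d\rangle$-conjugates of $x_i$. The subgroups $K,K^y,\dots,K^{y^{d-1}}$ lie in distinct simple factors of $\soc(G)$. Their product is a soluble normal subgroup of $\langle x_i,y\rangle$ with cyclic quotient. Thus $y\in\sol_G(x_i)$, and $\alpha(G)=3$.
\end{proof}

\end{document}
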